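# The Crapo–Schmitt theorem on free products of matroids, by a single exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crapo and Schmitt proved a theorem on weak maps which shows that two matroids can be recovered from their free product and their sizes. They deduced Welsh's conjecture $f_{m+n}\ge f_mf_n$. We prove their theorem in a few lines from one observation: in a free product, replacing an element of the first factor by an element of the second never lowers rank. The same observation gives short proofs of cancellation and of unique factorization. Only textbook facts about independence, rank and minors are assumed.

## 1. Statement and background

All matroids are finite, and notation follows Oxley [11]. We write $X-s+t$ for $(X\setminus\{s\})\cup\{t\}$. A bijection $\varphi\colon E(K)\to E(K')$ is a *weak map* $K\to K'$ if preimages of independent sets are independent. Equivalently, $r_K(\varphi^{-1}X)\ge r_{K'}(X)$ for all $X\subseteq E(K')$.

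Let $M$ and $N$ be matroids on disjoint sets $S$ and $T$. Their *free product* $L=M\mathbin{\Box}N$ is the matroid on $S\cup T$ in which $I$ is independent if and only if

- **(a)** $I\cap S$ is independent in $M$, and
- **(b)** $|I|\le r(M)+r_N(I\cap T)$.

This is the definition of [6], in the form used in [1, 4]. Given (a), condition (b) is a rearrangement of the original condition $r(M)-r_M(I\cap S)\ge |I\cap T|-r_N(I\cap T)$. For a set $X$, we write $r(X)$ for its rank in $L$.

The main theorem of [6] is the second assertion below.

**Theorem 1** ([6, Lemma 5 and Theorem 7]). *Let $L=M\mathbin{\Box}N$, and let $U\subseteq S\cup T$ satisfy $|U|=|S|$. Then $r(U)\ge r(M)$. If equality holds, there are bijective weak maps $L|U\to M$ and $L/U\to N$.*

**Corollary 2** ([6, Corollaries 8 and 9]). *If $M\mathbin{\Box}N\cong P\mathbin{\Box}Q$ and $|E(M)|=|E(P)|$, then $M\cong P$ and $N\cong Q$. Hence the number $f_n$ of isomorphism classes of $n$-element matroids satisfies $f_{m+n}\ge f_mf_n$ for all $m,n\ge0$.*

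### Previous proofs

The only earlier proof of Theorem 1 that I know is the original one. After constructing $L$ and identifying $L|S$ and $L/S$, it takes four steps:

1. Describe the bases of $L$ and prove $(M\mathbin{\Box}N)^*=N^*\mathbin{\Box}M^*$.
2. Prove two rank lemmas. The second shows that if $r(U)=r(M)$, then $S\setminus U$ consists of coloops of $M$ or $U\setminus S$ consists of loops of $N$.
3. In the coloop case, determine the bases of $L|U$ and treat $L/U$ by a nullity computation.
4. Transfer the result to the loop case, using step 1 and the fact that rank-preserving weak maps dualize.

The cancellation statement in Corollary 2 was proved again in [7, Theorem 6.18], within a theory of unique factorization built on cyclic flats. Bonin and de Mier [3] developed the free product itself from cyclic flats. The inequality was conjectured by Welsh [13]. Lemos [10] proved it independently of [6], using a 2-sum of a free extension and a free coextension (see the account in [2, §3]).

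### What is new

The contribution is the proof. Steps 1–4 are replaced by Lemma 3, which is read off from (a) and (b), and its consequence (2), which gives both weak maps at once. There is no duality, no analysis of loops and coloops, no use of cyclic flats, and no formula for the bases or the rank function of $L$.

The bijection we use is the one in [6]. The exchange relation of Lemma 3 is familiar as "$t$ is freer than $s$". See [8, 9] for freedom in matroids, [5] for its connection with weak maps, and [12] for the same relation in shifted matroids. That it holds in a free product is implicit in the description of cyclic flats in [7, Proposition 6.1]. To my knowledge, it has not been noticed that this relation alone proves Theorem 1.

Section 2 verifies the basic facts about the construction, so that nothing is quoted from [6]. Section 3 proves Theorem 1 and Corollary 2. Section 4, which is not needed for either, obtains the unique factorization theorem of [7] by the same method.

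## 2. The construction

*Conditions (a) and (b) define a matroid.* The empty set satisfies them. Removing an element preserves (a), lowers the left side of (b) by one, and lowers the right side by at most one.

For augmentation, let $I$ and $J$ satisfy (a) and (b), with $|I|<|J|$. If $r_N(J\cap T)>r_N(I\cap T)$, add to $I$ an element of $J\cap T$ that raises $r_N(I\cap T)$. Then (a) is unaffected and both sides of (b) rise by one. Otherwise
$$|I|+1\le |J|\le r(M)+r_N(I\cap T),$$
so every set $I+x$ satisfies (b). Some $x\in J\setminus I$ also preserves (a), because (a) alone defines a matroid: the direct sum of $M$ and the free matroid on $T$.

*The factors are minors.* For $I\subseteq S$, (a) implies (b). If $B$ is a basis of $M$ and $Y\subseteq T$, then $B\cup Y$ is independent in $L$ exactly when $|Y|\le r_N(Y)$, that is, when $Y$ is independent in $N$. Thus
$$L|S=M\qquad\text{and}\qquad L/S=N.\tag{1}$$

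## 3. The proof

**Lemma 3 (exchange).** *Let $X\subseteq S\cup T$, $s\in S\cap X$ and $t\in T\setminus X$. If $X$ is independent in $L$, so is $X-s+t$. In general, $r(X-s+t)\ge r(X)$.*

*Proof.* The exchange shrinks $X\cap S$, enlarges $X\cap T$ and preserves $|X|$, so it preserves (a) and (b). For general $X$, take a basis $I$ of $X$. Then $X-s+t$ contains $I$ if $s\notin I$, and contains the independent set $I-s+t$ if $s\in I$. ∎

**Proof of Theorem 1.** Write $S\setminus U=\{s_1,\dots,s_k\}$ and $U\setminus S=\{t_1,\dots,t_k\}$. Let $\pi$ be the involution of $S\cup T$ that swaps each $s_i$ with $t_i$ and fixes all other elements. Then $\pi S=U$. We claim that
$$r(\pi X)\ge r(X)\qquad\text{whenever } X\subseteq S \text{ or } X\supseteq S.\tag{2}$$
Indeed, such a set $X$ never contains $t_i$ without $s_i$. So $\pi X$ arises from $X$ by replacing $s_i$ with $t_i$ for each $i$ such that $s_i\in X$ and $t_i\notin X$. By Lemma 3, none of these replacements lowers the rank.

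For $X\subseteq S$, (1) and (2) give $r(\pi X)\ge r_M(X)$. Hence $r(U)\ge r(M)$, and $\pi$ restricts to a bijective weak map $L|U\to M$.

If $r(U)=r(M)$, then for every $Y\subseteq T$, (1) and (2) give
$$r_{L/U}(\pi Y)=r\bigl(\pi(S\cup Y)\bigr)-r(U)\ \ge\ r(S\cup Y)-r(S)=r_N(Y).$$
So $\pi$ also restricts to a bijective weak map $L/U\to N$. ∎

Corollary 2 follows by applying Theorem 1 in both directions. It is just as quick to deduce it from Lemma 3, which shows more: the two factorizations differ by an automorphism.

**Proof of Corollary 2.** After relabelling, $L=M\mathbin{\Box}N=P\mathbin{\Box}Q$. Let $U=E(P)$, and take $s\in S\setminus U$ and $t\in U\setminus S$. By Lemma 3 for $M\mathbin{\Box}N$, replacing $s$ by $t$ preserves independence. By Lemma 3 for $P\mathbin{\Box}Q$, so does replacing $t$ by $s$. Therefore
$$\text{the transposition }(s\ t)\text{ is an automorphism of }L.\tag{3}$$
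Since $|S|=|U|$, a product of such transpositions carries $S$ to $U$. By (1),
$$M=L|S\cong L|U=P\qquad\text{and}\qquad N=L/S\cong L/U=Q.$$
Now let $M$ and $N$ run over representatives of the isomorphism classes on $m$ and $n$ elements. The resulting $f_mf_n$ products are pairwise non-isomorphic, so $f_{m+n}\ge f_mf_n$. ∎

**Remark.** The weak maps in Theorem 1 cannot in general be replaced by isomorphisms, so the theorem covers sets $U$ about which cancellation says nothing. Let $M$ be a single coloop $s$, and let $N=U_{1,2}\oplus U_{1,2}$ have parallel pairs $\{a,b\}$ and $\{c,d\}$. Then $L$ is simple of rank 3, and its only dependent triples are $\{s,a,b\}$ and $\{s,c,d\}$. The set $U=\{a\}$ has the same size and rank as $S$. But $L/U$ has only one parallel pair, so $L/U\not\cong N$.

## 4. A by-product: unique factorization

Now let $L$ be any matroid. Call a set $S\subseteq E(L)$ *low* if $I-s+t$ is independent whenever $I$ is independent, $s\in I\cap S$ and $t\in E(L)\setminus(I\cup S)$. This property characterizes free products. The following is the exchange form of the cyclic-flat criterion in [7, Theorem 6.3].

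**Proposition 4.** *A set $S$ is low in $L$ if and only if $L=(L|S)\mathbin{\Box}(L/S)$.*

*Proof.* The "if" direction is Lemma 3. Conversely, let $S$ be low. For the factors $L|S$ and $L/S$, conditions (a) and (b) on a set $A$ say that $A\cap S$ is independent in $L$ and that $|A|\le r(A\cup S)$. Every independent set of $L$ satisfies them.

Suppose that a dependent set $A$ also satisfies them. Extend $A\cap S$ to a basis $I$ of $A$ and choose $t\in A\setminus I$, so that $t\notin S$. Since
$$r(I\cup S)=r(A\cup S)\ge|A|>|I|,$$
some $s\in S\setminus I$ makes $I+s$ independent. As $S$ is low, $I+t$ is independent, contradicting the maximality of $I$. ∎

Suppose that $S\subseteq U$ are both low in $L$. Clearly $S$ is low in $L|U$. Also $U\setminus S$ is low in $L/S$: for $I$ independent in $L/S$, make the exchange in $B\cup I$, where $B$ is a basis of $S$. With $R=(L|U)/S$, Proposition 4 gives
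$$L|U=(L|S)\mathbin{\Box}R\qquad\text{and}\qquad L/S=R\mathbin{\Box}(L/U).\tag{4}$$

*The free product is associative.* Let $L=(M\mathbin{\Box}N)\mathbin{\Box}P$, $S=E(M)$ and $U=E(M)\cup E(N)$. By Lemma 3, $U$ is low in $L$. To see that $S$ is low, it therefore suffices to consider exchanging $s\in S$ for $t\in U\setminus S$ in an independent set $I$. By Lemma 3 this keeps $I\cap U$ independent in $M\mathbin{\Box}N$. It changes neither $|I|$ nor $I\setminus U$, so the result is independent in $L$. Now Proposition 4, (4) and (1) give
$$L=M\mathbin{\Box}(L/S)=M\mathbin{\Box}(N\mathbin{\Box}P).$$

A nonempty matroid is *irreducible* if it is not a free product of two nonempty matroids. We regard the empty matroid as the empty product.

**Theorem 5** ([7]). *Every matroid is a free product of irreducible matroids, and the sequence of their isomorphism classes is unique.*

*Proof.* Existence follows by induction on size. For uniqueness we also use induction, the empty case being trivial. After relabelling, let
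$$L=M_1\mathbin{\Box}\cdots\mathbin{\Box}M_p=P_1\mathbin{\Box}\cdots\mathbin{\Box}P_q$$
with all factors irreducible. The sets $S=E(M_1)$ and $U=E(P_1)$ are low, and by symmetry we may assume $|S|\le|U|$.

The proof of (3) did not use the sizes of $S$ and $U$. So swapping the elements of $S\setminus U$ with distinct elements of $U\setminus S$ is an automorphism of $L$. Relabelling the first factorization by this automorphism, we may assume $S\subseteq U$.

By (4), $P_1=M_1\mathbin{\Box}R$, where $R$ has ground set $U\setminus S$. Irreducibility forces $S=U$. Thus $M_1=P_1$, and the products of the remaining factors both equal $L/S$. The induction hypothesis completes the proof. ∎
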